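\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\K}{\mathbf K}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\MAX}{\operatorname{MAX}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sect}[1]{\refstepcounter{section}\bigskip
\begin{center}\textsc{Section \thesection}\\ \textbf{#1}\end{center}\nopagebreak}

\title[Projection constants and extension properties]{On projection constants and separable extension properties in the compact operators}
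\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K$ be the space of compact operators on a separable infinite-dimensional Hilbert space $H$. Oikhberg and Rosenthal showed that $\K$ is completely complemented in every separable locally reflexive superspace. Zhao, Dong and Tao recently showed that without local reflexivity there may be no bounded projection at all. It is proved here that for every $\lambda\ge1$ there is a separable $\lambda$-locally reflexive $Y$, with $\K\subset Y\subset B(H)$, on which every bounded projection onto $\K$ has norm at least $1+\lambda$. This matches the completely bounded upper estimate of Arias and Rosenthal. It is also proved that $\K$ has continuum many subspaces with the Mixed Separable Extension Property which are pairwise non-isomorphic as Banach spaces. These examples answer three problems of Oikhberg and Rosenthal in the negative. Finally, a subspace of $\K$ is shown to have the Complete Separable Extension Property exactly when it is completely complemented and of finite matrix type.
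\end{abstract}

\maketitle

\section*{Contents}
\begin{quote}
Introduction\\
\S1. Graph spaces and their position in matrix algebras\\
\S2. The best constant for projections onto $\K$\\
\S3. A continuum of spaces with the Mixed Separable Extension Property\\
\S4. Subspaces of $\K$ with the CSEP\\
References
\end{quote}

\section*{Introduction}

Sobczyk \cite{S} proved that $c_0$ is the range of a projection of norm at most $2$ in each separable Banach superspace, and that $2$ cannot be lowered. Zippin \cite{Z} proved that, up to isomorphism, no other infinite-dimensional separable Banach space is complemented in all its separable superspaces. This paper studies what becomes of the constant and of the uniqueness when $c_0$ is replaced by the compact operators $\K\subset B(H)$, $H=\ell^2$. Scalars are complex, and \cite{P1} is our reference for operator spaces. The norm of the $n$-th matrix amplification of a map $u$ is written $\|u\|_n$.

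We use the terminology of Rosenthal \cite{R} and Oikhberg--Rosenthal \cite{OR}. An operator space $Z$ has the $\beta$-Complete Separable Extension Property ($\beta$-CSEP) if, for separable operator spaces $X\subset Y$, each complete contraction $X\to Z$ extends to $Y$ with cb-norm at most $\beta$. If only the ordinary norm of the extension is required to be at most $\beta$, then $Z$ has the $\beta$-Mixed Separable Extension Property ($\beta$-MSEP). If this holds without separability, $Z$ is $\beta$-mixed injective. We omit $\beta$ when its value is immaterial; the existence of extensions already implies a uniform bound \cite{R,OR}. A space $Y$ is $\lambda$-locally reflexive if the inclusion of each finite-dimensional $F\subset Y^{**}$ is a point-weak* limit of maps $F\to Y$ of cb-norm at most $\lambda$.

Work of Kirchberg \cite{Ki} shows that $\K$ fails the CSEP. Nevertheless, the main theorem of \cite{OR} says that $\K$ is completely complemented in every separable locally reflexive superspace $Y$. Its proof reduces matters to the case $\K\subset Y\subset B(H)$. In that case Arias and Rosenthal \cite{AR} obtained projections of cb-norm less than $1+\lambda+\ep$ when $Y$ is $\lambda$-locally reflexive. Whether a bounded projection exists for all separable $Y$, that is, whether $\K$ has the MSEP, was left open in both papers. Zhao, Dong and Tao \cite{ZDT} have now answered this negatively, using property (T) of $SL_3(\mathbb Z)$.

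Our first result determines the constant. \emph{For every $\lambda\ge1$ there is a separable $\lambda$-locally reflexive $Y$ between $\K$ and $B(H)$ on which all bounded projections onto $\K$ have norm at least $1+\lambda$} (Theorem~\ref{sharp}). Thus Sobczyk's $2$ becomes exactly $1+\lambda$, and the constant does not improve if one gives up complete boundedness. Letting $\lambda\to\infty$ recovers the failure of the MSEP. Our argument is combinatorial and does not use \cite{ZDT}. It also shows that \emph{$\K$ can be uncomplemented in a separable $Y$ for which $Y/\K$ completely embeds in a nuclear $C^*$-algebra} (Corollary~\ref{exact}).

With $\K$ excluded, the natural analogue of Zippin's theorem is \cite[Problem 3.1]{OR}. It asks whether each infinite-dimensional separable space with the MSEP is Banach isomorphic to one of
\begin{equation}\label{six}
c_0,\quad \ell^2,\quad c_0\oplus\ell^2,\quad (\oplus\,\ell^2_n)_{c_0},\quad
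(\oplus\,\ell^2_n)_{c_0}\oplus\ell^2,\quad c_0(\ell^2).
\end{equation}
We show in Section~3 that no countable list will do. \emph{There are continuum many Banach isomorphism types of separable spaces with the MSEP, even among complemented subspaces of $\K$ with an unconditional basis} (Theorem~\ref{many}). The same construction gives negative answers to Problems 3.4 and 3.2 of \cite{OR} (Corollaries~\ref{cartan} and~\ref{semi}).

Section~4 concerns the conjecture of \cite[\S4]{OR} that a separable space with the CSEP is of finite matrix type. The evidence given there concerns $c_0$-sums. We prove that \emph{a subspace of $\K$ has the CSEP if and only if it is completely complemented in $\K$ and of finite matrix type} (Theorem~\ref{csep}). This proves the conjecture for all spaces which completely embed in $\K$. We do not settle it in general.

\sect{Graph spaces and their position in matrix algebras}

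All our examples come from one family of finite-dimensional spaces. A \emph{graph} $G$ will be finite, simple and bipartite, with vertex set $V=A\sqcup B$ and non-empty edge set $E\subset A\times B$. A \emph{matching} is a set of edges no two of which share a vertex.

\begin{definition}
$X_G$ is $\C^E$ with the norm
\[
\|x\|=\max_{v\in V}|x|_v,\qquad |x|_v=\Big(\sum_{e\ni v}|x_e|^2\Big)^{1/2}.
\]
A \emph{Hilbert sum} is a finite $\ell^\infty$-sum of finite-dimensional Hilbert spaces. For a finite-dimensional space $X$, let $h(X)$ be the infimum of $\|U\|\,\|W\|$ over all factorizations $I_X=WU$ through a Hilbert sum.
\end{definition}

The map $x\mapsto((x_e)_{e\ni v})_{v\in V}$ embeds $X_G$ isometrically in a Hilbert sum $\cH_G$. Give the summands indexed by $A$ the row structure and those indexed by $B$ the column structure. Then $X_G$ is an operator space, and for matrix coefficients $x_e$,
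\[
\|x\|^2=\max\Big\{\max_{a\in A}\Big\|\sum_{e\ni a}x_ex_e^*\Big\|,\
\max_{b\in B}\Big\|\sum_{e\ni b}x_e^*x_e\Big\|\Big\}.
\]
As Banach spaces, the $X_G$ are uniformly complemented in matrix algebras, but not in Hilbert sums.

\begin{proposition}\label{model}
Let $G$ be a graph.
\begin{enumerate}
\item[(a)] For every $n$ there are $N$ and linear maps $J:X_G\to M_N$, $R:M_N\to X_G$ with
\[
RJ=I,\qquad \|R\|_{\cb}\le1,\qquad \|J\|_n\le3.
\]
Moreover $\|Jx\|=\max_e|x_e|$ whenever $x$ is supported on a matching.
\item[(b)] $h(X_G)^2\ge |E|/(8|V|)$.
\end{enumerate}
\end{proposition}

Part (a) is a matrix version of the Haagerup--Pisier description of the span of free generators \cite{HP}. For (b) we need a standard consequence of the little Grothendieck theorem.

\begin{lemma}\label{dom}
Let $\mathcal S$ be a family of subsets covering a finite set $I$. Let $X$ be $\C^I$ with the norm $\max_{S\in\mathcal S}\|x1_S\|_2$. For every operator $T$ from $X$ to a Hilbert space there is a probability $\mu$ on $\mathcal S$ with
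\[
\|Tx\|^2\le2\|T\|^2\sum_S\mu(S)\|x1_S\|_2^2\qquad(x\in X).
\]
\end{lemma}

\begin{proof}
Given $x^1,\dots,x^m\in X$, put $w=(\sum_i|x^i|^2)^{1/2}$. The operator $t\mapsto T(tw)$ on $\ell^\infty(I)$ has norm at most $\|T\|\|w\|$. By the little Grothendieck theorem (see \cite{P2}), its $2$-summing norm is at most $\sqrt2\|T\|\|w\|$. Applying this to the vectors $x^i/w$, with $0/0=0$, gives
\[
\sum_i\|Tx^i\|^2\le2\|T\|^2\max_S\sum_i\|x^i1_S\|_2^2.
\]
So the functions $S\mapsto\sum_i(2\|T\|^2\|x^i1_S\|_2^2-\|Tx^i\|^2)$ form a convex cone which misses the open negative orthant of $\mathbb R^{\mathcal S}$. A separating functional, normalized, is $\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{model}]
(a) Let $(g_e)$ be the canonical generators of the reduced $C^*$-algebra of the free group on $E$. By \cite[Proposition 1.1]{HP}, for all matrices $c_e$,
\begin{equation}\label{hp}
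\Big\|\sum c_e\otimes g_e\Big\|\le2\max\Big\{\Big\|\sum c_ec_e^*\Big\|,\Big\|\sum c_e^*c_e\Big\|\Big\}^{1/2}.
\end{equation}
By \cite{HT}, this algebra embeds unitally in $(\oplus M_k)_\infty/(\oplus M_k)_{c_0}$. Hence there are unitaries $s_e^{(k)}\in M_k$ with
\[
\limsup_k\Big\|\sum c_e\otimes s_e^{(k)}\Big\|=\Big\|\sum c_e\otimes g_e\Big\|
\]
for all matrices $c_e$. For coefficients of the fixed size $n|V|$, these are equicontinuous seminorms on a finite-dimensional space. So for a large $k$ the unitaries $s_e=s_e^{(k)}$ satisfy \eqref{hp}, with $3$ in place of $2$, for all coefficients of that size.

Let $\mathsf E_{vw}$ be the matrix units of $M_V$, and $\tau$ the normalized trace of $M_k$. For $x\in X_G$ and $y=(y_{vw})\in M_V\otimes M_k$ set
\[
Jx=\sum_{e=(a,b)}x_e\,\mathsf E_{ab}\otimes s_e,\qquad (Ry)_e=\tau(y_{ab}s_e^*).
\]
Clearly $RJ=I$, and the assertion about matchings holds. Taking $c_e=x_e\otimes\mathsf E_{ab}$ gives $\|J\|_n\le3$. If $y$ has matrix coefficients and $x$ is its image under $R$, the Schwarz inequality and the trace property give
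\[
x_ex_e^*\le(\mathrm{id}\otimes\tau)(y_{ab}y_{ab}^*),\qquad
x_e^*x_e\le(\mathrm{id}\otimes\tau)(y_{ab}^*y_{ab}).
\]
Summing along a row or a column shows that $\|R\|_{\cb}\le1$.

(b) Suppose $I=WU$, where $U=(U_t):X_G\to(\oplus H_t)_\infty$ is contractive and $\|W\|=\beta$. Let $(\delta_e)$ be the unit vector basis of $X_G$. Lemma~\ref{dom} provides probabilities $\nu_t$ on $V$, and $\mu_v$ on the set of indices $t$, such that
\[
\|U_t\delta_{(a,b)}\|^2\le2(\nu_t(a)+\nu_t(b)),\qquad
|Wy|_v^2\le2\beta^2\sum_t\mu_v(t)\|y_t\|^2.
\]
Fix $e=(a,b)$. Write $U\delta_e=y'+y''$, where $y'$ keeps the coordinates $t$ with $\mu_a(t)\le\mu_b(t)$ and $y''$ keeps the rest. Since $1\le|Wy'|_a+|Wy''|_b$,
\[
1\le4\beta^2\sum_t\min\{\mu_a(t),\mu_b(t)\}\|U_t\delta_e\|^2
\le8\beta^2\sum_t\big(\mu_b(t)\nu_t(a)+\mu_a(t)\nu_t(b)\big).
\]
Summing over the edges,
\[
|E|\le8\beta^2\sum_v\sum_t\mu_v(t)\sum_{w\sim v}\nu_t(w)\le8\beta^2|V|.\qedhere
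\]
\end{proof}

\sect{The best constant for projections onto $\K$}

This section is devoted to the following theorem.

\begin{theorem}\label{sharp}
For every $\lambda\ge1$ there is a separable operator space $Y$ with $\K\subset Y\subset B(H)$ and the following properties.
\begin{enumerate}
\item[(i)] $Y$ is $\lambda$-locally reflexive.
\item[(ii)] Every bounded linear lifting $Y/\K\to Y$ has norm at least $\lambda$, and every bounded projection of $Y$ onto $\K$ has norm at least $1+\lambda$.
\item[(iii)] $Y/\K$ is at Banach--Mazur distance at most $7\lambda$ from a commutative $C^*$-algebra.
\end{enumerate}
\end{theorem}

\begin{remarks}
1. By \cite[Theorem 2]{AR}, every separable $\lambda$-locally reflexive $Y$ between $\K$ and $B(H)$ admits liftings of cb-norm less than $\lambda+\ep$, for each $\ep>0$. So both constants in (ii) are exact, for bounded and for completely bounded maps.

2. The Ando--Choi--Effros theorem \cite{An,CE} states that a contraction from a separable space with the $t$-bounded approximation property into a quotient of $C^*$-algebras has a linear lifting of norm at most $t$. By (ii) and (iii), the linear dependence on $t$ cannot be improved, even for the Calkin algebra.
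\end{remarks}

By a \emph{matrix corona} we mean a quotient $\cQ=\cM/\cM_0$, where $\cM$ and $\cM_0$ are the $\ell^\infty$-sum and the $c_0$-sum of a sequence of matrix algebras. Representing $\cM$ block diagonally on $H$ identifies $\cQ$ with a subalgebra of $B(H)/\K$. All quotient maps are denoted by $\pi$. The $c_0$-sum of countably many matrix coronas sits naturally in the corona formed from all their blocks.

\begin{definition}
For $t\ge1$, let $\cC_t$ be the class of Banach spaces obtained by giving a separable commutative $C^*$-algebra a norm with $\|x\|_\infty\le\|x\|\le t\|x\|_\infty$. Let $f(t)$ be the infimum of all $c$ such that every contraction from a member of $\cC_t$ into a matrix corona $\cQ$ has a linear lifting to $\cM$ of norm at most $c$.
\end{definition}

The theorem rests on two lemmas. The first contains the obstruction to lifting. The second converts liftings into local reflexivity. The link between bounded liftings and local reflexivity of maximal spaces goes back to \cite[\S3]{OR} and Ozawa \cite{Oz}.

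\begin{lemma}\label{growth}
The function $f$ is finite and continuous, $f(1)\le1$, and $f(3\sqrt d)\ge\sqrt d/2$ for every integer $d\ge2$.
\end{lemma}

\begin{lemma}\label{local}
Let $X\in\cC_t$ and let $u:X\to\cQ$ be a contraction into a matrix corona. Let $F\subset\MAX(X)^{**}$ and $\Phi\subset X^*$ be finite-dimensional, and let $c>f(t)$. There is a linear map $w:F\to X$ with
\begin{equation}\label{adm}
\langle wx,\varphi\rangle=\langle x,\varphi\rangle\qquad(x\in F,\ \varphi\in\Phi)
\end{equation}
such that $uw$ has a lifting $F\to\cM$ of cb-norm at most $c$.
\end{lemma}

We deduce the theorem before proving the lemmas.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Apply Lemma~\ref{growth} with $d=\lceil4\lambda^2\rceil\le5\lambda^2$. It gives $t\le3\sqrt d\le7\lambda$ with $f(t)=\lambda$. For each $k$ choose $X_k\in\cC_t$ and a contraction from $X_k$ into a matrix corona which has no lifting of norm at most $\lambda-1/k$. The direct sum of these maps is a contraction from $X=(\oplus X_k)_{c_0}\in\cC_t$ into a matrix corona, with no lifting of norm less than $\lambda$.

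Embed $\MAX(X)$ completely isometrically in $B(\ell^2)$, and adjoin the $n\times n$ truncations of this embedding as further blocks. Contractions on $\MAX(X)$ are complete contractions. We therefore obtain a complete isometry
\[
u:\MAX(X)\to\cQ\subset B(H)/\K
\]
which still has no lifting to $\cM$ of norm less than $\lambda$. Put $Y=\pi^{-1}(uX)\subset B(H)$, and identify $Y/\K$ with $\MAX(X)$. Then (iii) holds.

To prove (ii), let $L:X\to Y$ be a bounded lifting, and let $L_jx$ be the $j$-th diagonal block of $Lx$. Block diagonal compression maps $\K$ into $\cM_0$, so $(L_j)$ is a lifting of $u$ to $\cM$. Hence
\[
\|L\|\ge\sup_j\|L_j\|\ge\lambda.
\]
A bounded projection of $Y$ onto $\K$ has the form $P=I-L\pi$ for such an $L$. Given $0<\ep<1$, choose $j$ and $x$ with $\|x\|<1$ and $\|L_jx\|>\lambda-\ep$. Choose a contraction $y\in\cM$ with $\pi y=ux$, and replace its $j$-th block by $-L_jx/\|L_jx\|$. It is still a contraction in $Y$ lifting $ux$. The $j$-th block of $Py=y-Lx$ now has norm $1+\|L_jx\|$. Thus $\|P\|\ge1+\lambda$.

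To prove (i), let $p_n$ be the projection onto the first $n$ blocks. In $B(H)^{**}$ the $p_n$ increase to the central projection $z$ with $zB(H)^{**}=\K^{**}\subset Y^{**}$. The map $\pi^{**}$ identifies $(1-z)Y^{**}$ with $\MAX(X)^{**}$, completely isometrically and weak*-homeomorphically.

Let $F\subset Y^{**}$ and $\Phi\subset X^*$ be finite-dimensional, and let $c>\lambda$. Apply Lemma~\ref{local} to $\pi^{**}F$. We get $w$, and a lifting $\sigma:\pi^{**}F\to\cM\cap Y$ of $uw$ with $\|\sigma\|_{\cb}\le c$. Define
\[
v_n:F\to Y,\qquad v_n(y)=p_nyp_n+(1-p_n)\sigma(\pi^{**}y).
\]
The two terms lie in orthogonal corners, so $\|v_n\|_{\cb}\le c$. As $n\to\infty$, $v_n(y)$ tends weak* to $zy+(1-z)\sigma(\pi^{**}y)$. Under the above identification the last summand is $w\pi^{**}y$. By \eqref{adm}, it tends weak* to $(1-z)y$ as $\Phi$ increases. So the inclusion of $F$ is in the point-weak* closure of the maps $F\to Y$ of cb-norm at most $c$. Multiplying by $\lambda/c$ and letting $c\downarrow\lambda$ proves (i).
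\end{proof}

\begin{proof}[Proof of Lemma~\ref{local}]
Using a Hamel basis, choose a linear, possibly unbounded, lifting $(u_j)$ of $u$. For each finite-dimensional $X_0\subset X$ we have $\limsup_j\|u_j|X_0\|\le1$. Suppose the lemma fails. Since finitely many coordinates of a lifting may be replaced by zero, every $w$ satisfying \eqref{adm} then has $\|u_jw\|_{\cb}>c$ for infinitely many $j$.

The space $X^{**}$ is a commutative $C^*$-algebra with a second norm which again satisfies $\|x\|_\infty\le\|x\|\le t\|x\|_\infty$. We construct finite-dimensional spaces $F=F_1\subset F_2\subset\cdots\subset X^{**}$ and matrix-valued maps $v_k$ on $F_k$.

Given $F_k$, the Banach space principle of local reflexivity provides $w_k:F_k\to X$ of norm at most $1+1/k$ whose restriction to $F$ satisfies \eqref{adm}. For a suitable large $j$, the map $v_k=u_jw_k$ has
\[
\|v_k\|\le1+2/k,\qquad \|v_k|F\|_{\cb}>c.
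\]
Since $\MAX(X)^{**}=\MAX(X^{**})$ \cite{B}, the map $v_k|F$ has no extension to $X^{**}$ of norm at most $c$. By compactness there is a finite-dimensional $F_{k+1}\supset F_k$ to which it has no such extension. Enlarge $F_{k+1}$ so that it contains all adjoints and pairwise products of elements of $F_k$.

The closure $W$ of $\bigcup F_k$ belongs to $\cC_t$. The formula $x\mapsto\pi((v_kx)_k)$, in which finitely many undefined terms are ignored, extends from $\bigcup F_k$ to a contraction of $W$ into a matrix corona. This contraction has a lifting $(L_k)$ of norm less than $c$. Then $\|(v_k-L_k)|F\|\to0$. Let $Q$ be a bounded projection of $W$ onto $F$. For large $k$, the map $L_k+(v_k-L_k)Q$ extends $v_k|F$ to $W$ and has norm less than $c$. This contradicts the choice of $F_{k+1}$.
\end{proof}

For Lemma~\ref{growth} we need a sequence of edge-coloured graphs. Labelling graphs of large girth by means of the Lov\'asz Local Lemma, so that long words are not shared, is an idea taken from Osajda \cite{Os}.

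\begin{lemma}\label{graphs}
Let $d\ge2$. There are a finite set $\Pi$, $d$-regular graphs $G_n=(V_n,E_n)$ and colourings $p:E_n\to\Pi$ with the following property. Whenever $m<n$, there are sets $D^n_{e,v}\subset E_n$, indexed by $e\in E_m$ and $v\in e$, such that:
\begin{enumerate}
\item[(a)] for $e=(a,b)$, the set $\{e'\in E_n:p(e')=p(e)\}$ is the disjoint union of $D^n_{e,a}$ and $D^n_{e,b}$;
\item[(b)] for $v\in V_m$, the sets $D^n_{e,v}$ with $e\ni v$ are disjoint, and their union is a matching.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct graphs $G_n$ whose vertices carry digits from $\{1,\dots,2d^2\}$. Suppose $G_1,\dots,G_{n-1}$ are given, with $M$ vertices in all. Choose $L$ with $3ML^22^{-L}\le1$. Walks with $L$ vertices in the earlier graphs read at most $Md^L$ words of digits. Call these words forbidden.

Let $G_n$ be a $d$-regular bipartite graph of girth greater than $L$; such graphs exist by \cite{ES}, on passing to a bipartite double cover. Choose its digits independently and uniformly. A given directed path with $L$ vertices reads a forbidden word with probability at most $q=M(2d)^{-L}$. It meets at most $r=L^2d^L$ such paths, itself included, and its digits are independent of those on all the others. The Local Lemma \cite[Chapter 5]{AS} says that when $3qr\le1$ all these events can be avoided at once. Fix such a choice of digits.

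Now give each vertex a label with three entries: its side, its digit, and a number in $\{1,\dots,d^2\}$. Choose the last entry greedily, so that \emph{distinct neighbours of any vertex have distinct labels}. Let $p(a,b)$ be the pair of labels of $a$ and $b$.

Fix $m<n$. Let $\Gamma$ have as vertices the pairs $(v,v')\in V_m\times V_n$ with equal labels, two pairs being adjacent when both coordinates are. The edges of $\Gamma$ are then the pairs $(e,e')$ with $p(e)=p(e')$. A neighbour of $(v,v')$ is determined by either of its coordinates. So a cycle in $\Gamma$, traversed repeatedly, would give non-backtracking walks with $L$ vertices in $G_m$ and $G_n$ reading the same word. The walk in $G_n$ is a path, by the girth condition, and this has been excluded. Hence $\Gamma$ is a forest.

Root each component of $\Gamma$, and assign each edge to its endpoint farther from the root. No vertex receives two edges. Let $D^n_{e,v}$ consist of those $e'$ for which $(e,e')$ is assigned to its endpoint with first coordinate $v$. Then (a) is clear.

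The edges at $v$ have different colours, so the sets in (b) are disjoint. Every edge in their union has an endpoint $v'$ with the same label as $v$. Two of these edges cannot share this endpoint, because $(v,v')$ receives at most one edge. They cannot share the other endpoint, because the neighbours of that vertex have distinct labels. This proves (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{growth}]
Commutative $C^*$-algebras have the metric approximation property, so $f(1)\le1$ by the Ando--Choi--Effros theorem. Let $s\le t$ and $X\in\cC_t$. The norm $\max\{\|x\|_\infty,(s/t)\|x\|\}$ defines a member of $\cC_s$, and lies between $(s/t)\|x\|$ and $\|x\|$. Hence $f(s)\le f(t)\le(t/s)f(s)$, so $f$ is finite and continuous.

Take the graphs of Lemma~\ref{graphs}, and let $J_n,R_n$ be given by Proposition~\ref{model}(a) for $G_n$ and $n$. We work in the commutative $C^*$-algebra
\[
(\oplus\,\ell^\infty(E_n))_\infty\big/(\oplus\,\ell^\infty(E_n))_{c_0}.
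\]
For $\alpha\in\Pi$ let $\xi^n_\alpha$ be the indicator of the edges of $G_n$ of colour $\alpha$, and let $\xi_\alpha$ be the class of $(\xi^n_\alpha)_n$. For $v\in e\in E_m$ let $\zeta_{e,v}$ be the class of the sequence of indicators of $D^n_{e,v}$, $n>m$. Let $X$ be the $C^*$-algebra generated by these countably many elements, with the norm $\|x\|=\limsup_n\|J_nx_n\|$. Since
\[
\|x_n\|_\infty\le\|J_nx_n\|\le3\sqrt d\,\|x_n\|_\infty,
\]
we have $X\in\cC_{3\sqrt d}$, and $ux=\pi((J_nx_n)_n)$ is an isometry into a matrix corona. By Lemma~\ref{graphs}, for $e=(a,b)$ and for all signs,
\begin{equation}\label{rel}
\xi_{p(e)}=\zeta_{e,a}+\zeta_{e,b},\qquad \Big\|\sum_{e\ni v}\pm\zeta_{e,v}\Big\|\le1.
\end{equation}

Let $L=(L_m)$ be a bounded lifting of $u$, and put $T_m=R_mL_m:X\to X_{G_m}$. As $\Pi$ is finite,
\[
\eta_m=\max_{\alpha\in\Pi}\|T_m\xi_\alpha-\xi^m_\alpha\|\longrightarrow0.
\]
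For $e=(a,b)\in E_m$, the $e$-th coordinate of $T_m\xi_{p(e)}$ has modulus at least $1-\eta_m$. So the identity in \eqref{rel} gives
\[
1-\eta_m\le|T_m\zeta_{e,a}|_a+|T_m\zeta_{e,b}|_b.
\]
The seminorm $|\cdot|_v$ is Hilbertian, so averaging over the signs in \eqref{rel} gives $\sum_{e\ni v}|T_m\zeta_{e,v}|_v^2\le\|L\|^2$. By Cauchy--Schwarz,
\[
(1-\eta_m)|E_m|\le\sum_{v\in V_m}\sum_{e\ni v}|T_m\zeta_{e,v}|_v\le|V_m|\sqrt d\,\|L\|.
\]
Since $|E_m|=d|V_m|/2$, letting $m\to\infty$ yields $\|L\|\ge\sqrt d/2$.
\end{proof}

\begin{remark}
Parts (i) and (ii) of the theorem do not need \cite{HT}. If all the unitaries $s_e$ in the definition of $J$ are replaced by $1$, the same proof gives $f(d)\ge\sqrt d/2$, and it suffices that $f$ be unbounded.
\end{remark}

The next consequence shows that the local reflexivity hypothesis cannot be moved from $Y$ to $Y/\K$, even if one asks only for a bounded projection.

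\begin{corollary}\label{exact}
There is a separable $Y$ with $\K\subset Y\subset B(H)$ such that $Y/\K$ is completely isomorphic to a subspace of a nuclear $C^*$-algebra, and $\K$ is not complemented in $Y$.
\end{corollary}

\begin{proof}
Let $W_d$ be the range of $u$ in the last proof, with the operator space structure it inherits from the corona. We have $\|J_n\|_n\le3$, $\|R_n\|_{\cb}\le1$ and $X_{G_n}\subset\cH_{G_n}\subset M_d(\ell^\infty(V_n))$. Hence $W_d$ is $3$-completely isomorphic to a subspace of $M_d(C_d)$ for a commutative $C^*$-algebra $C_d$. The algebra $(\oplus_dM_d(C_d))_{c_0}$ is nuclear. Place $(\oplus_dW_d)_{c_0}$ in one matrix corona, and let $Y$ be its preimage in $B(H)$. A bounded projection onto $\K$ would give uniformly bounded liftings of all the $W_d$, contrary to the lower bound $\sqrt d/2$.
\end{proof}

\sect{A continuum of spaces with the Mixed Separable Extension Property}

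The obstruction in Section~2 came from regular graphs. Graphs whose degrees are spread over many scales behave differently, and they supply new spaces with the MSEP.

\begin{theorem}\label{many}
There are complemented subspaces $Z_S$ of $\K$, indexed by the infinite sets $S\subset\N$, with the following properties.
\begin{enumerate}
\item[(i)] $Z_S$ has an unconditional basis and the $24$-{\rm MSEP}.
\item[(ii)] $Z_S$ is Banach isomorphic to a complemented subspace of $Z_{S'}$ if and only if $S\setminus S'$ is finite.
\item[(iii)] No $Z_S$ is Banach isomorphic to a complemented subspace of $c_0(\ell^2)$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (iii), no $Z_S$ is isomorphic to a space in \eqref{six}. By (ii), an almost disjoint family of sets $S$ gives continuum many isomorphism types. This is the largest number possible for separable spaces.
\end{remark}

\begin{definition}
A graph is \emph{$\delta$-thin} if every set $U$ of vertices has a subset $U_0$ with $|U_0|\le\delta|U|$ such that $U\setminus U_0$ spans at most $3|U|$ edges.
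\end{definition}

Three lemmas are needed. The first uses the random graphs of Pyber, R\"odl and Szemer\'edi \cite{PRS}. The third is a quantitative form of a theorem of Johnson and Oikhberg \cite{JO}; we include a short proof.

\begin{lemma}\label{thin}
For every $\delta>0$ and $k\in\N$ there is a $\delta$-thin graph with $|E|\ge k|V|/2$.
\end{lemma}

\begin{lemma}\label{uap}
For every $m$ there are $\delta(m)>0$ and $N(m)$ with the following property. If $G$ is $\delta(m)$-thin and $F\subset X_G$ has dimension at most $m$, then some operator on $X_G$ of rank at most $N(m)$ fixes $F$ pointwise and factors through a Hilbert sum with constant at most $6$.
\end{lemma}

\begin{lemma}\label{jo}
Let $(X_j)$ be finite-dimensional Banach spaces. Suppose that for every $m$ there is $N$ such that each subspace of dimension at most $m$ of any $X_j$ is fixed pointwise by an operator on $X_j$ of norm at most $6$ and rank at most $N$. Then every separable subspace of $(\oplus X_j)_\infty/(\oplus X_j)_{c_0}$ has a linear lifting of norm at most $7$.
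\end{lemma}

\begin{proof}[Proof of Theorem~\ref{many}]
We choose graphs $G_k$ inductively, writing $m_k=\dim X_{G_k}$ and $h_k=h(X_{G_k})$. By Lemma~\ref{thin} and Proposition~\ref{model}(b), we may take $G_k$ to be $\delta(k+m_1+\dots+m_{k-1})$-thin, with
\begin{equation}\label{gap}
h_k\ge kb_k,\qquad\text{where }b_k=\max\{6,2h_1,\dots,2h_{k-1}\}.
\end{equation}
Let $J_{k,n},R_{k,n}$ be given by Proposition~\ref{model}(a) for $G_k$ and $n$. Put
\[
Z_S=\Big(\bigoplus_{k\in S,\ n\in\N}J_{k,n}X_{G_k}\Big)_{c_0},
\]
placed block diagonally in $\K$. Write $j=(k,n)$ and $X_j=X_{G_k}$. The map $J=\oplus J_j$ is a Banach isomorphism of $(\oplus X_j)_{c_0}$ onto $Z_S$, so $Z_S$ has an unconditional basis. Block diagonal compression followed by $\oplus J_jR_j$ projects $\K$ onto $Z_S$.

(i) The $X_j$ satisfy the hypothesis of Lemma~\ref{jo}. Indeed, given $m$, use Lemma~\ref{uap} when $k\ge m$ and the identity operator when $k<m$.

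Let $X\subset Y$ be separable operator spaces and $T=(T_j):X\to Z_S$ a complete contraction. Matrix algebras are injective, so each $T_j$ extends to a matrix-valued contraction $T_j'$ on $Y$. Then $\Theta=(R_jT_j'):Y\to(\oplus X_j)_\infty$ is a contraction, and $\pi\Theta$ vanishes on $X$. Let $L$ lift the closure of $\pi\Theta Y$, with $\|L\|\le7$. The map $J(\Theta-L\pi\Theta)$ takes values in $Z_S$, extends $T$, and has norm at most $24$.

(ii) We use the graph norms on the summands. Suppose the identity of $Z_S$ factors through $Z_{S'}$ with constant $\beta$, and let $k\in S\setminus S'$. The identity of $X_{G_k}$ factors in the same way. By truncation and a small perturbation, it factors with constant $2\beta$ through a finite $\ell^\infty$-sum of spaces $X_{G_l}$ with $l\ne k$.

In each summand, the image of $X_{G_k}$ has dimension at most $m_k$. It is therefore fixed pointwise by an operator which factors through a Hilbert sum with constant at most $b_k$. For $l<k$ take the identity, and for $l>k$ use Lemma~\ref{uap}. Inserting these operators gives $h_k\le2\beta b_k$. By \eqref{gap}, $k\le2\beta$, so $S\setminus S'$ is finite.

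Conversely, each $c_0(X_{G_k})$ is isomorphic to $c_0$. So if $S\setminus S'$ is finite, $Z_S$ is isomorphic to $Z_{S\cap S'}$, which is complemented in $Z_{S'}$.

(iii) Given a factorization of the identity of $Z_S$ through $c_0(\ell^2)$, the same truncation, followed by orthogonal projections in each coordinate, would bound $h_k$ for $k\in S$. This contradicts \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{thin}]
Let $D\ge2$ be a large integer. Put $n=D^{3^k}$ and $n_j=D^{3^k-3^j}$ for $1\le j\le k$. Take disjoint sets $A,B_1,\dots,B_k$ of sizes $n,n_1,\dots,n_k$. Join each $a\in A$ to one uniformly chosen vertex of each $B_j$, all choices being independent. There are $kn$ edges and at most $2n$ vertices.

Fix $2\le r\le k$ and $1\le s<2n_r/\delta$. The probability that some $s$ vertices span at least $2s$ edges between $A$ and $B_1\cup\dots\cup B_{r-1}$ is at most
\[
\binom{2n}{s}\binom{s^2}{2s}n_{r-1}^{-2s}
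\le\Big(\frac{6n}{s}\Big)^s\Big(\frac{3s}{2n_{r-1}}\Big)^{2s}
\le\Big(\frac{27\,nn_r}{\delta\,n_{r-1}^2}\Big)^s
\le\Big(\frac{27}{\delta D}\Big)^s.
\]
For large $D$ the sum over $r$ and $s$ is less than $1$. Fix a graph for which none of these events occurs.

Let $U$ be a set of $s\ge1$ vertices, and let $r$ be the number of indices $j$ with $n_j>\delta s/2$. Put $U_0=U\cap\bigcup_{j>r}B_j$. Since $n_{j+1}\le n_j/2$, we have $|U_0|\le\delta s$. If $r=0$, then $U\setminus U_0$ spans no edges. Otherwise it spans at most $s$ edges ending in $B_r$, and fewer than $2s$ ending in the earlier $B_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{uap}]
Let $(x^j)$ be an Auerbach basis of $F$, with biorthogonal functionals $\varphi_j\in X_G^*$ of norm one. Put
\[
w=\frac1m\sum_j|x^j|,\qquad \eta=\frac1{10m^2}.
\]
Then $\|w\|\le1$, and the functions $x^j/(mw)$ take values in the unit disc (again $0/0=0$). Partition $E$ into sets $E_1,\dots,E_q$, possibly empty, on each of which all these functions oscillate by at most $\eta$. Here $q$ depends only on $m$. We take $\delta=\delta(m)=\eta^2/(2q)$.

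\emph{Step 1: an orientation.} Give the edge $e$ the cost $\min\{1,w_e^2/\delta\}$. Let $U$ be a non-empty set of vertices, with $U_0$ as in the definition of thinness. The edges meeting $U_0$ cost at most $|U_0|/\delta\le|U|$ in all, so the edges inside $U$ cost at most $4|U|$. Hence at some vertex of $U$ the edges inside $U$ cost at most $8$.

Starting with $U=V$, remove such vertices one at a time. The \emph{tail} of an edge is the endpoint removed first, and the other endpoint is its \emph{head}. Among the edges with a given tail, at most $8$ have $w_e^2\ge\delta$, and the others satisfy $\sum w_e^2\le8\delta$.

Let $[x]_v$ be the $\ell^2$-norm of $x$ on the edges with head $v$. Let $\cH$ be $\C^E$ with the norm $\|x\|_{\cH}=\max_v[x]_v$. This is a Hilbert sum, $\|x\|_{\cH}\le\|x\|$, and
\begin{equation}\label{order}
\|x\|^2\le9\|x\|_{\cH}^2+8\delta M^2\qquad\text{whenever }|x|\le Mw\text{ pointwise}.
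\end{equation}

\emph{Step 2: averaging.} The \emph{cell} $(v,i)$ is the set of edges of $E_i$ with head $v$. Its mass $\omega(v,i)$ is the sum of $w_e^2$ over the cell. Call the cell \emph{small} if $\omega(v,i)\le\eta^2/q$. The \emph{type} of $v$ records, for each $i$, whether $(v,i)$ is small and, if not, which interval $(2^{-r-1},2^{-r}]$ contains its mass. The number of types is bounded in terms of $m$.

An \emph{atom} is the union of the non-small cells $(v,i)$ with $i$ fixed and $v$ of a fixed type. Let $T$ be the orthogonal projection in $\ell^2(E)$ onto the span of the vectors $w1_\alpha$, where $\alpha$ runs over the non-empty atoms. Its rank is bounded in terms of $m$. The coefficient of $w1_\alpha$ in $Tx$ has modulus at most
\[
\frac{\sum_v\omega(v,i)^{1/2}\|x\|_{\cH}}{\sum_v\omega(v,i)}\le\frac{\sqrt q}{\eta}\|x\|_{\cH},
\]
where the sums run over the cells of $\alpha$.

If $v$ and $v'$ have the same type, then $[Tx]_v^2\le2[Tx]_{v'}^2$. Also $\sum_{v'}[Tx]_{v'}^2\le\sum_{v'}[x]_{v'}^2$, where $v'$ runs over the vertices of that type, because $T$ acts as an orthogonal projection on the corresponding edges. Averaging over $v'$ gives $\|Tx\|_{\cH}^2\le2\|x\|_{\cH}^2$. So \eqref{order} yields
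\[
\|Tx\|^2\le(18+8\delta q/\eta^2)\|x\|_{\cH}^2\le25\|x\|_{\cH}^2.
\]
Thus $T:X_G\to X_G$ factors through $\cH$ with constant at most $5$.

\emph{Step 3: correction.} For each $j$ there is $y=\sum_i\theta_iw1_{E_i}$ with $|\theta_i|\le1$ and $\|x^j/m-y\|\le\eta$. The vector $y-Ty$ is the restriction of $y$ to the small cells. Its $\cH$-norm is at most $\eta$, so $\|y-Ty\|\le4\eta$ by \eqref{order}. Therefore
\[
\|x^j-Tx^j\|\le m(\eta+4\eta+5\eta)=1/m.
\]
The operator $x\mapsto\sum_j\varphi_j(x)(x^j-Tx^j)$ thus factors through $\ell^\infty_m$ with constant at most $1$. Adding it to $T$ gives the required operator, which factors through $\cH\oplus_\infty\ell^\infty_m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{jo}]
Let $W$ be the separable subspace, and $(u_j)$ a linear, possibly unbounded, lifting of it. Fix a finite-dimensional $F\subset W$ and $\ep>0$. We claim that for all large $j$ there is $L_j:W\to X_j$ with $\|L_j\|\le7$ and $\|(L_j-u_j)|F\|\le\ep$.

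If not, let $\cU$ be a free ultrafilter on the set of exceptional $j$. Choose $T_j$ on $X_j$ fixing $u_jF$ pointwise, of norm at most $6$ and of bounded rank. The ultraproduct $P$ of the spaces $T_jX_j$ is finite-dimensional, and $Tx=(T_ju_jx)_{\cU}$ defines a map $W\to P$ of norm at most $6$. Choosing representatives for a basis of $P$ gives linear maps $\rho_j:P\to X_j$ with $(\rho_jy)_{\cU}=y$ for $y\in P$. Then $\lim_{\cU}\|\rho_j\|\le1$ and $\lim_{\cU}\|(\rho_jT-u_j)|F\|=0$. So $L_j=\rho_jT$ works for some exceptional $j$, a contradiction.

Apply the claim with $\ep=1/m$ to increasing finite-dimensional spaces $F_m$ with dense union. Letting $m=m(j)$ tend to infinity slowly enough, and putting $L_j=0$ for finitely many $j$, gives the lifting.
\end{proof}

Recall from \cite{OR} that $X$ is \emph{$\beta$-completely semi-isomorphic} to $Y$ if there is a linear bijection $T:X\to Y$ with $\|T\|_{\cb}\|T^{-1}\|\le\beta$. Problem 3.4 of \cite{OR} asks whether every finite-dimensional $\lambda$-mixed injective space is $\beta(\lambda)$-completely semi-isomorphic to a $1$-mixed injective one. This fails already for Banach isomorphisms.

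\begin{corollary}\label{cartan}
The spaces $J_{k,1}X_{G_k}$ are $3$-mixed injective, and their Banach--Mazur distances to the class of $1$-mixed injective spaces tend to infinity.
\end{corollary}

\begin{proof}
Each of them is $3$-complemented in a matrix algebra, hence $3$-mixed injective. A finite-dimensional $1$-mixed injective space is isometric to an $\ell^\infty$-sum of Cartan factors: spaces of rectangular, symmetric or antisymmetric matrices, and spin factors (see \cite[\S3, Theorems A and B]{OR}). Suppose $X_{G_k}$ is $\beta$-isomorphic to such a sum.

By Gordon and Lewis \cite{GL}, the least constant with which the identity of $M_r$ factors through a space with a $1$-unconditional basis tends to infinity with $r$. Now $M_r$ is isometric to a contractively complemented subspace of the $p\times q$ matrices for $r=\min\{p,q\}$. The same holds for the symmetric or antisymmetric $n\times n$ matrices with $r=\lfloor n/2\rfloor$. Hence the matrices in all these factors have rank bounded in terms of $\beta$, and their operator and Hilbert--Schmidt norms are uniformly equivalent. Spin factors are $2$-isomorphic to Hilbert spaces. So $h_k$ is bounded in terms of $\beta$, and by \eqref{gap} so is $k$.
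\end{proof}

\sect{Subspaces of $\K$ with the CSEP}

Following \cite{R}, an operator space $Z$ is of \emph{finite matrix type} if there is a constant $C$ with the following property: for each finite-dimensional operator space $F$ there is $n$ such that $\|u\|_{\cb}\le C\|u\|_n$ for all $u:F\to Z$. For $c_0$-sums, this notion was related to the CSEP in \cite[Proposition 2.15]{R} and \cite[Theorem 4.1]{OR}. Inside $\K$, no direct sum decomposition is needed.

\begin{theorem}\label{csep}
A closed subspace $Z$ of $\K$ has the {\rm CSEP} if and only if it is completely complemented in $\K$ and of finite matrix type.
\end{theorem}

The necessity follows from a statement about operators. The superspace in its proof is the one used in \cite[Lemma 4.5]{OR}. There the conclusion is read off from coordinate projections of the range; here separability of the range takes their place. Let $p_k$ be the projection onto the first $k$ basis vectors of $H$, and $q_k=1-p_k$.

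\begin{proposition}\label{type}
Let $W$ be separable with the $\beta$-{\rm CSEP}, and let $T:\K\to W$ be completely bounded. For every finite-dimensional operator space $F$ there is $n$ such that
\[
\|Tu\|_{\cb}\le(2\beta+3)\|T\|_{\cb}\|u\|_n\qquad\text{for all }u:F\to\K.
\]
\end{proposition}

\begin{proof}
Assume that $\|T\|_{\cb}=1$ and that the assertion fails for $F$. Let $k\ge1$ and $n\ge k\dim F$. Choose $u$ with $\|u\|_n\le1$ and $\|Tu\|_{\cb}>2\beta+3$. The maps $p_ku(\cdot)$ and $q_ku(\cdot)p_k$ take values in rectangular corners with sides at most $k\dim F$. Smith's lemma says that $\|v\|_{\cb}=\|v\|_n$ for maps $v$ into $M_n$ (see \cite{P1}), so both maps are complete contractions. Hence $\|T(q_ku(\cdot)q_k)\|_{\cb}>2\beta+1$. The same holds with $p_l-p_k$ in place of $q_k$, for $l$ large.

The space $CB(F,W)$ is separable; let $(\sigma_i)$ be dense in it. By the preceding paragraph we can choose inductively $n_1<n_2<\cdots$ and maps $w_r:F\to\K$, supported in successive diagonal blocks, with
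\[
\|w_r\|_{n_r}\le1,\qquad \|Tw_r\|_{\cb}>2\beta+1.
\]
Having chosen $w_r$, we put $s_r=T(w_1+\dots+w_r)$ and take $n_{r+1}$ so large that
\begin{equation}\label{see}
\|\sigma_i-s_r\|_{\cb}\le\|\sigma_i-s_r\|_{n_{r+1}}+1/r\qquad(i\le r).
\end{equation}

Let $U:F\to B(H)$ be the block diagonal sum of the $w_r$. Extend $T$ to $\widetilde T:\K+UF\to W$ with $\|\widetilde T\|_{\cb}\le\beta$, and put $\sigma=\widetilde TU$. Then
\[
\|\sigma-s_r\|_{n_{r+1}}\le\beta\sup_{j>r}\|w_j\|_{n_{r+1}}\le\beta.
\]
By \eqref{see}, $\limsup_r\|\sigma-s_r\|_{\cb}\le\beta+2\|\sigma-\sigma_i\|_{\cb}$ for every $i$. This upper limit is therefore at most $\beta$. Since $Tw_r=s_r-s_{r-1}$, we get $\limsup_r\|Tw_r\|_{\cb}\le2\beta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{csep}]
If $Z$ has the $\beta$-CSEP, its identity extends to a projection $P:\K\to Z$ with $\|P\|_{\cb}\le\beta$. Proposition~\ref{type}, applied to $P$, shows that $Z$ is of finite matrix type with constant $\beta(2\beta+3)$.

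Conversely, let $P:\K\to Z$ be a completely bounded projection, and let $Z$ be of finite matrix type with constant $C$. Regard $P^{**}$ as a weak*-continuous projection on $B(H)$. Let $X\subset Y$ be separable and $T:X\to Z$ completely bounded. Choose a completely bounded extension $T':Y\to B(H)$, and let $Y'$ be the closure of $\K+P^{**}T'Y$. Note that $(I-P^{**})Y'\subset\K$.

Let $F\subset Y'/\K$ be finite-dimensional, and take $n$ for $F$ as in the definition of finite matrix type. Compressing any linear lifting by $q_k$, with $k$ large, gives a lifting $\sigma:F\to Y'$ with $\|\sigma\|_n\le2$. Then $P^{**}\sigma$ is also a lifting. It is the point-weak* limit of the maps $P(p_l\sigma(\cdot)p_l):F\to Z$, which have cb-norm at most $2C\|P\|_{\cb}$. So $\K$ is $(1+2C\|P\|_{\cb})$-completely complemented in $\pi^{-1}F$, for every $F$.

Arias and Rosenthal proved that such a uniform bound makes $\K$ completely complemented in the separable space $Y'\subset B(H)$ \cite[Theorem $2.4'$ and the following Remark]{AR}. If $Q:Y'\to\K$ is a completely bounded projection, then $PQP^{**}T'$ is the required extension of $T$.
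\end{proof}

Proposition~\ref{type} also answers \cite[Problem 3.2]{OR}, which asks whether every separable space with the MSEP is completely semi-isomorphic to a space with the CSEP.

\begin{corollary}\label{semi}
None of the spaces $Z_S$ is completely semi-isomorphic to a space with the {\rm CSEP}.
\end{corollary}

\begin{proof}
Suppose $T:Z_S\to W$ is a completely contractive Banach isomorphism onto a space with the $\beta$-CSEP. Then $W$ is separable, and $T$ extends to $\K$ with cb-norm at most $\beta$. Fix $k\in S$. By Proposition~\ref{type} there is $n$ with
\[
\|TJ_{k,n}:X_{G_k}\to W\|_{\cb}\le3\beta(2\beta+3).
\]
Use the CSEP again to extend this map to the Hilbert sum $\cH_{G_k}\supset X_{G_k}$. Follow the extension by $T^{-1}$, the $(k,n)$-th coordinate map, and $R_{k,n}$. The result is a projection of $\cH_{G_k}$ onto $X_{G_k}$. Hence $h_k\le3\beta^2(2\beta+3)\|T^{-1}\|$ for all $k\in S$, contradicting \eqref{gap}.
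\end{proof}

We close with two questions which these methods leave open. Theorem~\ref{sharp} determines the constant when $\K$ is in its natural position in $B(H)$; Arias and Rosenthal \cite{AR} also ask about other positions.

\begin{problem}
What is the best projection constant for an arbitrary completely isometric copy of $\K$ in a separable $\lambda$-locally reflexive space?
\end{problem}

\begin{problem}
Does every separable space with the CSEP completely embed in $\K$? By Theorem~\ref{csep}, a positive answer would prove the finite matrix type conjecture of \cite{OR} in full.
\end{problem}

\begin{thebibliography}{ZDT}
\bibitem[AS]{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.
\bibitem[An]{An} T. Ando, \emph{A theorem on nonempty intersection of convex sets and its application}, J. Approx. Theory \textbf{13} (1975), 158--166.
\bibitem[AR]{AR} A. Arias and H. P. Rosenthal, \emph{$M$-complete approximate identities in operator spaces}, Studia Math. \textbf{141} (2000), 143--200. Numbering follows arXiv:math/9911110.
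\bibitem[B]{B} D. P. Blecher, \emph{The standard dual of an operator space}, Pacific J. Math. \textbf{153} (1992), 15--30.
\bibitem[CE]{CE} M.-D. Choi and E. G. Effros, \emph{Lifting problems and the cohomology of $C^*$-algebras}, Canad. J. Math. \textbf{29} (1977), 1092--1111.
\bibitem[ES]{ES} P. Erd\H os and H. Sachs, \emph{Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe \textbf{12} (1963), 251--257.
\bibitem[GL]{GL} Y. Gordon and D. R. Lewis, \emph{Absolutely summing operators and local unconditional structures}, Acta Math. \textbf{133} (1974), 27--48.
\bibitem[HP]{HP} U. Haagerup and G. Pisier, \emph{Bounded linear operators between $C^*$-algebras}, Duke Math. J. \textbf{71} (1993), 889--925.
\bibitem[HT]{HT} U. Haagerup and S. Thorbj\o rnsen, \emph{A new application of random matrices: $\operatorname{Ext}(C^*_{\rm red}(F_2))$ is not a group}, Ann. of Math. \textbf{162} (2005), 711--775.
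\bibitem[JO]{JO} W. B. Johnson and T. Oikhberg, \emph{Separable lifting property and extensions of local reflexivity}, Illinois J. Math. \textbf{45} (2001), 123--137.
\bibitem[Ki]{Ki} E. Kirchberg, \emph{On non-semisplit extensions, tensor products and exactness of group $C^*$-algebras}, Invent. Math. \textbf{112} (1993), 449--489.
\bibitem[OR]{OR} T. Oikhberg and H. P. Rosenthal, \emph{Extension properties for the space of compact operators}, J. Funct. Anal. \textbf{179} (2001), 251--308. Numbering follows arXiv:math/9905017.
\bibitem[Os]{Os} D. Osajda, \emph{Small cancellation labellings of some infinite graphs and applications}, Acta Math. \textbf{225} (2020), 159--191.
\bibitem[Oz]{Oz} N. Ozawa, \emph{On the lifting property for universal $C^*$-algebras of operator spaces}, J. Operator Theory \textbf{46} (2001), 579--591.
\bibitem[P1]{P1} G. Pisier, \emph{Introduction to Operator Space Theory}, Cambridge Univ. Press, 2003.
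\bibitem[P2]{P2} G. Pisier, \emph{Grothendieck's theorem, past and present}, Bull. Amer. Math. Soc. \textbf{49} (2012), 237--323.
\bibitem[PRS]{PRS} L. Pyber, V. R\"odl and E. Szemer\'edi, \emph{Dense graphs without $3$-regular subgraphs}, J. Combin. Theory Ser. B \textbf{63} (1995), 41--54.
\bibitem[R]{R} H. P. Rosenthal, \emph{The complete separable extension property}, J. Operator Theory \textbf{43} (2000), 329--374.
\bibitem[S]{S} A. Sobczyk, \emph{Projection of the space $(m)$ on its subspace $(c_0)$}, Bull. Amer. Math. Soc. \textbf{47} (1941), 938--947.
\bibitem[ZDT]{ZDT} Y. Zhao, Z. Dong and J. Tao, \emph{Maximal operator spaces need not be locally reflexive}, arXiv:2612.04769 (2026).
\bibitem[Z]{Z} M. Zippin, \emph{The separable extension problem}, Israel J. Math. \textbf{26} (1977), 372--387.
\end{thebibliography}

\end{document}
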